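\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}

\begin{document}

\begin{center}
\Large\textbf{Dense Monodromy of the Mixed Painlev\'e III - V Equations
and the Scope of their Dirac Reduction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 9mm

\begin{abstract}
Away from its Painlev\'e and solvable limits, the mixed Painlev\'e III - V
system is shown to have monodromy that is dense among all area-preserving
holomorphic germs, already over an arbitrarily small disc. Almost every solution
is dense in phase space and every measurable first integral is constant,
although the system is a Dirac reduction of the $4$-boson model for all values
of its parameters.
\end{abstract}

\section{Introduction}

This paper determines how solutions of the mixed Painlev\'e III - V system behave
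under analytic continuation. The system was introduced by Aratyn, Gomes, Ruy and
Zimerman \cite{AGRZ}, who derived it from the integrable $4$-boson hierarchy by a
self-similarity limit followed by a Dirac reduction.

Since the work of Ablowitz, Ramani and Segur \cite{ARS}, the first of these steps
is expected to yield equations without movable branch points. It leads to the
$A^{(1)}_4$ equations of Noumi and Yamada \cite{NY}. We ask what kind of equation
comes out of the second step. The system is
\begin{align}
z f_{i,\,z}&=f_if_{i+2}(f_{i+1}-f_{i+3})+(-1)^if_i(\alpha_1+\alpha_3+C)
+\alpha_i(f_i+f_{i+2})\nonumber\\
&\quad-(-1)^{\lceil i/2\rceil}\epsilon_{i+1}(f_{i+1}+f_{i+3}),\qquad i=0,1,2,3,
\label{big}
\end{align}
with $f_{i+4}=f_i$, $\epsilon_{i+2}=\epsilon_i$ and $\Omega=\sum_i\alpha_i\ne0$.
Two integrations give
\[
f_1+f_3=r_1z^{-C},\qquad f_0+f_2=r_0z^{C+\Omega}.
\]
For $r_0r_1=0$ the system reduces to Painlev\'e III or to solvable equations
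\cite{AGRZ,limits}. For $r_0r_1\ne0$ it is Painlev\'e V if $2C+\Omega=0$ or
$\epsilon_0=\epsilon_1=0$. The new equations are therefore those with
\begin{equation}
r_0r_1\neq0,\qquad 2C+\Omega\ne0,\qquad(\epsilon_0,\epsilon_1)\ne(0,0).
\label{hyp}
\end{equation}
For $C=0$ and $\epsilon_1=0$ it was shown in \cite{AGRZ} that the poles of $f_1$
pass the Painlev\'e test. This was read as evidence that Dirac reduction preserves
the Painlev\'e property. Symmetries, power series, Riccati and rational solutions
were studied later in \cite{solutions,limits}. These works do not describe the
global behaviour of the general solution.

To state our result we introduce
\begin{equation}
t=\log z,\qquad q=\frac{z^{C}f_1}{r_1},\qquad p=-r_1z^{-C}f_2,
\label{qp}
\end{equation}
and write $F_t$ for the plane of values $(q,p)$ at time $t$. Let $D$ be any domain
in the $t$-plane. Continuation of solutions along a path in $D$ from $t_0$ to
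$t_1$ defines germs of maps $F_{t_0}\to F_{t_1}$ that preserve
$\rd p\wedge\rd q$. A \emph{monodromy map} over $D$ is a holomorphic map all of
whose germs arise in this way. The path may vary with the initial point, as the
singularities do. Finally, let $B_D$ be the set of points of $D\times\CC^2$ whose
solution fails to continue meromorphically along some path in $D$.

\medskip\noindent\textbf{Main result.} \emph{Assume \eqref{hyp}.}
\begin{itemize}
\item[(A)] \emph{For every domain $D$, however small, $B_D$ is open and not empty.}
\item[(B)] \emph{Let $(t_0,x_0)$ and $(t_1,x_1)$ be any two points of $B_D$. Let
$\Phi:F_{t_0}\to F_{t_1}$ be any holomorphic germ with $\Phi(x_0)=x_1$ that
preserves $\rd p\wedge\rd q$. On a neighbourhood of $x_0$, the germ $\Phi$ is a
uniform limit of monodromy maps over $D$.}
\item[(C)] \emph{The complement of $B_\CC$ meets each $F_t$ in a set of Lebesgue
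measure zero.}
\end{itemize}

Every limit of monodromy maps preserves $\rd p\wedge\rd q$, so the class of germs
in (B) cannot be enlarged. Nor can the last two conditions in \eqref{hyp} be
dropped, since solutions of Painlev\'e V are meromorphic in $t$ \cite{GLS}.

It follows that each solution is either meromorphic in $\log z$ or takes, at every
$z$, a set of values dense in $\CC^2$. Almost every solution is of the second
kind, and the monodromy is ergodic. In particular the new equations lack the
Painlev\'e property. The test in \cite{AGRZ} does not detect this because it
examines $q=\infty$, whereas for $\epsilon_1=0$ the branching occurs at $q=0$ and
$q=1$.

We also extend the Dirac reduction, carried out in \cite{AGRZ} for $C=0$,
$\epsilon_1=0$ and for $C=-\Omega/2$, to all values of the parameters. For
$r_0r_1\ne0$ the outcome is the following scheme:
\[
\begin{array}{c}
\text{$4$-boson hierarchy}\ \longrightarrow\ \text{$A^{(1)}_4$ system}\
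\longrightarrow\ \text{mixed III - V system}\\[2mm]
\swarrow\hspace{35mm}\searrow\\[1mm]
\begin{array}{c}\text{\eqref{hyp} fails:}\\ \text{Painlev\'e V,}\\
\text{trivial monodromy in $t$}\end{array}\hspace{10mm}
\begin{array}{c}\text{\eqref{hyp} holds:}\\ \text{monodromy dense in}\\
\text{all symplectic germs}\end{array}
\end{array}
\]

Dense branching as a criterion of nonintegrability is Kruskal's idea \cite{KC};
for rigorous results in other settings see \cite{CK,Costin}. Logarithmic
expansions at movable singularities are classical \cite{Hille}. Fournier, Levine
and Tabor \cite{FLT} found, asymptotically and numerically, that repeated winding
around such a point produces clusters of new singularities in the Duffing
equation. We exploit the same mechanism.

The strategy of finding flows in the closure of a holonomy pseudogroup comes from
the theory of holomorphic foliations \cite{IY,Nakai,LR}, where it is usually driven
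by a contracting element. Here all maps preserve area, and a high energy limit
replaces the contraction. The passage from shears to general maps follows the idea
of Anders\'en--Lempert theory \cite{AL,For}. For generic Painlev\'e VI equations a
Zariski type closure, the Malgrange groupoid, is known to be the full symplectic
one \cite{CL}. Statement (B) concerns the much smaller closure under uniform
convergence. We know of no earlier result of this kind for a deformation of a
Painlev\'e equation.

In section \ref{s:dirac} we carry out the Dirac reduction.
In section \ref{s:log} we construct the logarithmic singularities and show that
every solution in $B_D$ has one, which gives (A).
Section \ref{s:closure} proves (B) and section \ref{s:measure} proves (C).
Consequences are drawn in section \ref{s:cons}, and section \ref{s:disc} contains
closing remarks.

\section{Dirac Reduction of $\mathbf{{\cal H}_{A_4^{(1)}}}$ for Arbitrary Parameters}
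\label{s:dirac}

According to \cite{AGRZ}, the self-similarity limit of the $4$-boson model has the
Hamiltonian
\[
{\cal H}_{A_4^{(1)}}=\sum_{j=1}^2p_jq_j\Big(p_j+q_j+\frac\xi2\Big)+2p_1q_1p_2
-\beta_2q_1-\beta_4q_2+\beta_1p_1+(\beta_1+\beta_3)p_2
\]
with free constants $\beta_i$. We take $\beta_4\ne0$. On $p_2=0$ this Hamiltonian
equals ${\cal H}_0(q_1,p_1,\xi)-\beta_4q_2$, where ${\cal H}_0$ is a cubic
polynomial.

Given any Hamiltonian ${\cal K}(q_1,p_1,\xi)$, impose the constraints
\begin{equation}
\phi_1=q_2-\frac{{\cal H}_0-{\cal K}}{\beta_4},\qquad\phi_2=p_2 .
\label{constraints}
\end{equation}
They are second class, since $\{\phi_1,\phi_2\}=1$. Add
$\lambda_1\phi_1+\lambda_2\phi_2$ to ${\cal H}_{A_4^{(1)}}$. Preservation of
$\phi_2$ gives $\lambda_1=-\partial{\cal H}_{A_4^{(1)}}/\partial q_2=\beta_4$ on the
constraint surface. Preservation of $\phi_1$ fixes $\lambda_2$, which does not
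enter the equations for $q_1,p_1$. Those equations are generated by
\[
{\cal H}_0-\beta_4q_2+\beta_4\phi_1={\cal K}.
\]

Thus every Hamiltonian with one degree of freedom is a Dirac reduction of
${\cal H}_{A_4^{(1)}}$. This covers \eqref{big} for all values of its parameters.
It also covers Painlev\'e VI, for which a reduction of the $6$-boson model was
proposed in \cite{AGRZ}. The price is that the constraints have higher degree than
the quadratic ones used there. The construction also shows that a Dirac origin
alone says nothing about integrability, so the reduced system has to be analysed
directly.

\section{Movable Logarithmic Singularities}
\label{s:log}

\subsection{Hamiltonian form and rescaling}

Primes denote $t$-derivatives. Put $\mu=2C+\Omega$, $\alpha=\alpha_1+\alpha_3$,
$c_1=\epsilon_0r_0/r_1$, $c_2=\epsilon_1r_1/r_0$ and
\[
s=r_0r_1e^{\Omega t},\qquad a_1=\alpha_1+c_1e^{\mu t},\qquad
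a_2=\alpha_2+c_2e^{-\mu t}.
\]
In the variables \eqref{qp}, equations \eqref{big} become
\begin{equation}
\begin{split}
q'&=q(q-1)(2p+s)-\alpha q+a_1,\\
p'&=-p(p+s)(2q-1)+\alpha p-a_2s,
\end{split}
\label{ham}
\end{equation}
with Hamiltonian $H=q(q-1)p(p+s)-\alpha qp+a_1p+a_2sq$.

The shift $i\to i+1$ in \eqref{big} acts as the symplectic map
\begin{equation}
\tilde q=-p/s,\qquad\tilde p=s(q-1).
\label{tilde}
\end{equation}
It preserves the form of \eqref{ham}, with $\tilde\alpha=\Omega-\alpha$,
$\tilde a_1=a_2$ and $\tilde a_2=\alpha-a_1$. Hence $\tilde\mu=-\mu$,
$\tilde c_1=c_2$ and $\tilde c_2=-c_1$. Statements (A)--(C) are invariant under
this map, so we may assume $c_1\ne0$. Then
\[
\kappa(t)=a_1'=\mu c_1e^{\mu t}
\]
has no zeros.

For large $p$ we use
\[
y=1/p,\qquad W=H-a_2sq,\qquad g=sq(q-1)-\alpha q+a_1,
\]
and we rescale by $t=\tau+\delta\sigma$, $y=\delta Y$, $W=\delta^{-2}w$. Using
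$H'=\partial H/\partial t$ one finds
\begin{equation}
\begin{split}
q_\sigma&=2wY-\delta g,\\
Y_\sigma&=N:=2q-1+\delta Yg_q+\delta^2a_2sY^2,\\
w_\sigma&=\delta^2\left(\kappa/Y+b_1wY+\delta b_2g\right),
\end{split}
\label{resc}
\end{equation}
where $b_1=s'-2a_2s$, $b_2=a_2s-s'$ and all coefficients are evaluated at $t$. The
definition of $W$ becomes the constraint
\begin{equation}
Z:=wY^2-q(q-1)-\delta gY=0.
\label{Z}
\end{equation}
Differentiation shows that $Z_\sigma=\delta^2s'YZ$ along any solution of
\eqref{resc}. For $\delta\neq0$, solutions of \eqref{resc} and \eqref{Z} with
$Y\ne0$ are solutions of \eqref{ham}.

For $\delta=0$ the energy $w=k$ is constant. If $k\ne0$, the solutions of
\eqref{resc} and \eqref{Z} are the $\sigma$-translates of
\begin{equation}
q=\sin^2\lambda\sigma,\qquad Y=-\frac{\sin2\lambda\sigma}{2\lambda},\qquad
\lambda=\sqrt{-k}.
\label{sine}
\end{equation}

\subsection{Singular data and their monodromy}
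\label{ss:data}

Fix $j\in\{0,1\}$ and put $\eta=2j-1$. Let $(\tau,k,\delta)$ range over a bounded
subset of $\CC^3$, and let $\Theta>0$. We first construct a solution of
\eqref{resc} on a sector $0<|Y|<r$, $|\arg Y|<\Theta$ of the Riemann surface of
$\log Y$, with
\begin{equation}
\sigma=O(Y),\qquad q=j+O(Y),\qquad
w=k+\eta\delta^2\kappa(\tau)\log Y+O(\delta^2Y).
\label{data}
\end{equation}

Set $u=q-j$ and $v=w-k-\eta\delta^2\kappa(\tau)\log Y$. With $Y$ as independent
variable,
\begin{gather*}
\sigma_Y=\frac1N,\qquad u_Y=\frac{2wY-\delta g}{N},\\
v_Y=\frac{\delta^2}{Y}\Big(\frac{\kappa(t)}N-\eta\kappa(\tau)\Big)
+\delta^2\,\frac{b_1wY+\delta b_2g}{N}.
\end{gather*}
The expression in large parentheses is holomorphic in $(\sigma,u,Y)$ and vanishes
at the origin, where $N=\eta$. Consider the unit ball of holomorphic triples on the
sector for the norm
\[
\sup\max\left(|Y|^{-1/2}|\sigma|,\ |Y|^{-1/2}|u|,\ |v|\right).
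\]
On this ball the three right hand sides are $O(1)$, $O(1)$ and $O(|Y|^{-1/2})$,
with Lipschitz constants of the same orders. Integration from $0$ along rays is
therefore a map whose values and Lipschitz constant are $O(r^{1/2})$. For small $r$
it is a contraction, and its fixed point is holomorphic in $(\tau,k,\delta)$.

The first two equations now give $\sigma,u=O(Y)$, and the third then gives
$v=O(\delta^2Y)$. Since $Z\to0$ and $Z_Y=O(Y)Z$, the constraint \eqref{Z} holds.
The same contraction on a short segment shows that \eqref{data}, along a single
ray, determines the solution.

For $\delta=1$ we write $h$ in place of $k$, so that
\begin{equation}
t=\tau+O(y),\qquad q=j+O(y),\qquad W=h+\eta\kappa(\tau)\log y+O(y).
\label{hdata}
\end{equation}
We call $(\tau,h)$ the \emph{singular data} of this solution, and denote by
$\Sigma_j$ the copy of $D\times\CC$ that they fill. For real $\delta>0$ the
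rescaled data $(\tau,k)$ are other coordinates on $\Sigma_j$, with
\begin{equation}
h=\delta^{-2}k-\eta\kappa(\tau)\log\delta .
\label{hk}
\end{equation}
Because of the logarithm in \eqref{hdata}, the solution is not meromorphic at
$\tau$.

Fix a point of $\Sigma_j$, and let $t_*$ be the time at which its solution takes a
given small value $y>0$. Evaluation at $t_*$ maps nearby data holomorphically to
$F_{t_*}$. We call this map $\psi$ a \emph{chart}.

The form $\rd p\wedge\rd q-\rd H\wedge\rd t$ is closed and annihilates the flow, so
its pull-back to $\Sigma_j$ may be computed on any surface $y=\mathrm{const}$. There
it equals $\rd t\wedge\rd H$. By \eqref{hdata} and Cauchy's estimates this is
$\rd\tau\wedge\rd h+O(y\log y)$. Letting $y\to0$ we get
\[
\psi^*(\rd p\wedge\rd q)=\rd\tau\wedge\rd h .
\]
In particular charts are locally invertible. Two charts at the same point differ by
continuation along a short path. We may therefore speak of monodromy maps to and
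from $\Sigma_j$, by composing with charts, without creating new maps between the
planes $F_t$.

For a holomorphic function $\varphi$ define the \emph{shear}
\[
S_\varphi(\tau,h)=(\tau,\,h+\varphi(\tau)).
\]
One turn of $y$ around $0$ adds $2\pi\iu$ to $\log y$ in \eqref{hdata}. By
uniqueness we conclude that
\begin{equation}
S_{2\pi\iu n\kappa}\ \text{ is a monodromy map on all of $\Sigma_j$, for every }
n\in\mathbb Z .
\label{turn}
\end{equation}

\subsection{Passage from $\mathbf{q=0}$ to $\mathbf{q=1}$}
\label{ss:passage}

At high energy the two kinds of singularities lie close to each other. Let $\Delta$
be a disc with closure in $D$, and let $\varphi$ be holomorphic without zeros near
that closure. Put
\[
V=\{(\tau,k):\ \tau\in\Delta,\ |k/\varphi(\tau)-1|<1/2\},\qquad
\theta(k)=\frac{\pi}{2\lambda}.
\]
Branches of $\lambda=\sqrt{-k}$ and of $\log(-1/\lambda)$ are fixed on $V$.

The solution \eqref{sine} runs from $q=0$ to $q=1$ along the segment
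$0<\sigma<\theta(k)$. On it $Y$ stays on the ray through $-1/\lambda$, so
\eqref{resc} is regular there. Now take $\delta$ small. Consider the solution
\eqref{data} with $j=0$ and data $(\tau,k)$, and the one with $j=1$ and data
$(\tau+\delta\vartheta,k_1)$, where $(\vartheta,k_1)$ is near $(\theta(k),k)$.

Start each of them at $Y=-r'/\lambda$, with a small fixed $r'>0$. By regular
dependence on parameters, each continues along its half of the segment to the
hypersurface $q=1/2$. It meets this hypersurface transversally, since
$q_\sigma=\lambda$ there for $\delta=0$. On it \eqref{Z} locally determines $Y$.
Hence the two solutions coincide if their values of $\sigma$, measured from $\tau$,
and of $w$ agree. These two conditions are holomorphic in all parameters and read
\[
\tfrac12\theta(k)=\vartheta-\tfrac12\theta(k_1)+O(\delta),\qquad k=k_1+O(\delta^2).
\]
The second error is $O(\delta^2)$ by \eqref{data} and the last equation of
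\eqref{resc}. The implicit function theorem solves the conditions uniquely for
$\vartheta$ and $k_1$, uniformly on $V$.

The path used stays within $O(\delta)$ of $\tau$. For small $\delta>0$ we have thus
obtained a monodromy map $T_\delta$ from $V\subset\Sigma_0$ to $\Sigma_1$, given in
rescaled data by
\begin{equation}
T_\delta(\tau,k)=(\tau_1,k_1)=
\left(\tau+\delta\theta(k)+O(\delta^2),\ k+O(\delta^2)\right).
\label{T}
\end{equation}
The errors are holomorphic, so on compact subsets their derivatives are also
$O(\delta^2)$. The inverse map has the same form with $-\theta$ in place of
$\theta$.

\subsection{Solutions without singular data}
\label{ss:without}

Let $L_D$ be the set of points whose solution can be continued, along a path in $D$,
to a solution with data in $\Sigma_0$ or $\Sigma_1$. By subsection \ref{ss:data} it
is open, not empty and contained in $B_D$. We now show that $L_D=B_D$.

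The first step is to prove that for every compact $K\subset D$ there is $R$ such that
\begin{equation}
t\in K,\ |p|\ge R\quad\Longrightarrow\quad(t,q,p)\in L_D .
\label{large}
\end{equation}
We take $\delta=1$ and a small initial value $y_0$ of $y$. Below, $t$ moves only by
$O(y_0)$, so all estimates are uniform.

Suppose first that $|u|\le1/10$, where $u=q-j$. Let $y=y_0e^{-\rho}$ with
$\rho\ge0$. As long as $|u|\le1/5$,
\[
t_\rho=-\frac yN,\qquad u_\rho=-\frac{2q(q-1)+gy}{N}
=-2u\Big(1-\frac{u}{\eta+2u}\Big)+O(y).
\]
Hence $|u|_\rho\le-\frac43|u|+O(|y|)$. So the solution exists for all $\rho$, we
have $u=O(y)$, and $t=\tau+O(y)$ for some $\tau\in D$. By \eqref{Z} the product $Wy$
is bounded, and \eqref{resc} gives $W_y=\eta\kappa(\tau)/y+O(1)$. This is
\eqref{hdata}, and the point lies in $L_D$.

If instead $|q|$ and $|q-1|$ are both at least $1/10$, we use $q$ as independent
variable:
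\[
t_q=O\left(y/q^2\right),\qquad(\log y)_q=\frac{2q-1}{2q(q-1)}+O(y/q).
\]
If $|q|>3$, move $q$ radially inwards to $|q|=3$; this decreases $|y|$. Then move
$q$ to $|q|=1/10$ along a path of bounded length in the region; this multiplies
$|y|$ by a bounded factor. We are back in the first situation, and \eqref{large} is
proved.

Now take a solution through a point outside $L_D$. By \eqref{large}, the function
$p$, and with it $\tilde q=-p/s$, is bounded over each compact subset of $D$ on all
branches at once. Suppose that the solution has been continued meromorphically along
a path up to, but not including, its endpoint $t_*\in D$. Choose regular points
$t_n\to t_*$ on the path. If $q(t_n)$ has a bounded subsequence, the local existence
theorem extends the solution holomorphically to $t_*$. Otherwise
$\tilde p(t_n)\to\infty$, and we apply the formulas above to the transformed system
\eqref{tilde}.

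\subsubsection{The case of $\mathbf{c_2\ne0}$}

Here $\tilde\kappa$ has no zeros. By \eqref{large} the transformed solution has a
branch with singular data $(\tau,h)$. By \eqref{turn} it also has branches with data
$(\tau,h+2\pi\iu n\tilde\kappa(\tau))$ for all $n$. At the scale $\delta=n^{-1/2}$
their values of $k$ tend to $2\pi\iu\tilde\kappa(\tau)\ne0$.

These branches converge to a translate of \eqref{sine} along any $\sigma$-path that
avoids the zeros of $Y$. Since $\sin^2$ is unbounded, $\tilde q$ is unbounded over
any neighbourhood of $\tau$, which is a contradiction. So the solution is
holomorphic at $t_*$.

\subsubsection{The case of $\mathbf{c_2=0}$}

Here $\tilde\kappa=0$, and the transformed system \eqref{resc} is polynomial in
$\tilde q,\tilde Y,\tilde w$. If $\tilde W(t_n)$ has a bounded subsequence, then
$\tilde q,\tilde y,\tilde W$ extend holomorphically to $t_*$. In that case $p$ is
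holomorphic and $q$ has a pole there.

Otherwise rescale at $\tau=t_n$ with $\delta=|\tilde W(t_n)|^{-1/2}$. At $\sigma=0$
we have $|\tilde w|=1$ and $\tilde q$ is bounded, so $\tilde Y$ is bounded by
\eqref{Z}. A subsequence converges to a translate of \eqref{sine}, which again
contradicts the bound on $\tilde q$.

\medskip
In summary, a solution outside $L_D$ continues meromorphically along every path in
$D$, and its component $p$ is holomorphic. Hence $L_D=B_D$, and (A) is proved.

\section{Closure of the Monodromy}
\label{s:closure}

Call a holomorphic map on an open set a \emph{limit map} if it is a uniform limit of
monodromy maps on every relatively compact open subset. Compositions and locally
uniform limits of limit maps are limit maps. Limit maps are symplectic, hence locally
invertible. Their local inverses are limit maps too, because the approximating maps
are eventually invertible on a fixed neighbourhood.

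\subsection{Arbitrary shears}
\label{ss:shears}

Let $\Delta_0\subset D$ be a disc, and let $\varphi$ be holomorphic without zeros on
$\Delta_0$. Suppose that $S_{n\varphi}$ is a limit map on
$\Delta_0\times\CC\subset\Sigma_0$ for all integers $n$. The key step is to show that
then
\begin{equation}
S_{c\,(\kappa/\sqrt\varphi)'}\ \text{ is a limit map on $\Delta_0\times\CC$, for
every } c\in\CC .
\label{step}
\end{equation}

Fix a real number $x$ and a compact subset of $\Delta_0\times\CC$. Choose the disc
$\Delta$ of subsection \ref{ss:passage} to contain its projection and to have closure
in $\Delta_0$. For large $n$ put $\delta=n^{-1/2}$, let $l$ be the integer part of
$x/\delta$, and set
\[
\omega=2\pi\iu\,l\delta^2=2\pi\iu\,x\delta+O(\delta^2).
\]
Consider the monodromy map
$G=T_\delta^{-1}\circ S_{2\pi\iu l\kappa}\circ T_\delta$, whose middle factor acts on
$\Sigma_1$. That factor adds to $k_1$ the quantity
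\[
\omega\kappa(\tau_1)=\omega\kappa(\tau)+\omega\delta\,\theta(k)\kappa'(\tau)
+O(\delta^3).
\]
It is $O(\delta)$, so the error terms of $T_\delta$ and $T_\delta^{-1}$ cancel up to
$O(\delta^3)$. Therefore $G(\tau,k)=(\hat\tau,\hat k)$ with
\begin{equation}
\begin{split}
\hat\tau&=\tau-\omega\delta\,\theta_k(k)\,\kappa(\tau)+O(\delta^3),\\
\hat k&=k+\omega\kappa(\tau)+\omega\delta\,\theta(k)\kappa'(\tau)+O(\delta^3),
\end{split}
\label{G}
\end{equation}
where $\theta_k=\rd\theta/\rd k$.

We now raise the energy, apply $G$, and lower the energy again:
\[
M_n=S_{-n\varphi}\circ S_{-2\pi\iu l\kappa}\circ G\circ S_{n\varphi}.
\]
By \eqref{hk}, the point $S_{n\varphi}(\tau,h)$ has
$k=\varphi(\tau)+O(\delta^2\log\delta)$. It lies well inside $V$, so $M_n$ is a limit
map near our compact set. Write $M_n(\tau,h)=(\hat\tau,\hat h)$. From \eqref{G} we
have $\hat\tau-\tau=O(\delta^2)$, and \eqref{hk} gives
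\begin{align*}
\hat h-h&=\delta^{-2}\left[\hat k-k-\omega\kappa(\hat\tau)-\varphi(\hat\tau)
+\varphi(\tau)\right]+\left[\kappa(\hat\tau)-\kappa(\tau)\right]\log\delta\\
&=\frac\omega\delta\left[\theta(\varphi)\kappa'+\theta_k(\varphi)\varphi'\kappa\right]
+O(\delta).
\end{align*}
Hence $M_n$ converges uniformly to the shear by
\[
2\pi\iu\,x\,\big(\kappa\,\theta(\varphi)\big)'
=\iu\pi^2x\,\big(\kappa/\sqrt{-\varphi}\,\big)'.
\]
Replacing $\varphi$ by $-\varphi$ multiplies this function by $\pm\iu$. Composing the
two families of shears gives \eqref{step}.

By \eqref{turn} we may start with $\varphi=2\pi\iu\kappa$. If $\varphi$ is a nonzero
multiple of $e^{\nu\tau}$ with $\nu\ne2\mu$, then $(\kappa/\sqrt\varphi)'$ is a
nonzero multiple of $e^{(\mu-\nu/2)\tau}$. Iterating \eqref{step} from $\nu=\mu$, we
obtain the shears by all complex linear combinations of
\[
e^{\nu_n\tau},\qquad\nu_n=\frac\mu3\left(2+\Big(-\frac12\Big)^n\right),\qquad n\ge1.
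\]
Since $\mu\ne0$, these exponents are distinct and accumulate at $2\mu/3$. A compactly
supported measure on $\Delta_0$ that annihilates all the $e^{\nu_n\tau}$ has an entire
Laplace transform with accumulating zeros, and so it annihilates all polynomials. By
the Hahn--Banach theorem the combinations are dense among holomorphic functions on
$\Delta_0$.

The argument for $\Sigma_1$ is the same, with $T_\delta$ and $T_\delta^{-1}$
interchanged. We conclude that every shear over a disc in $D$ is a limit map, on both
$\Sigma_0$ and $\Sigma_1$.

\subsection{Arbitrary Hamiltonian flows}
\label{ss:flows}

Let $\tau_0\in D$. Apply subsection \ref{ss:passage} to a small disc about $\tau_0$
with $\varphi=1$, and fix a small $\delta$. Let $x_*\in\Sigma_0$ be the point
$(\tau,k)=(\tau_0,1)$. By \eqref{T}, the position $\tau_1$ of the neighbouring
singularity satisfies
\[
J:=\{\tau,\tau_1\}=\partial\tau_1/\partial h\ne0
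\]
near $x_*$. So $(\tau,\tau_1)$ are coordinates there. Let $P$ be any sufficiently
small bidisc in these coordinates near $x_*$.

Let $\mathfrak g$ be the set of holomorphic functions on $P$ whose Hamiltonian flows,
for real times and as long as the trajectories stay in $P$, are limit maps. It is
closed under real multiples and locally uniform limits.

It is also closed under sums and Poisson brackets. Indeed, if maps
$E_x=\mathrm{id}+xX+o(x)$ are given for small $x>0$, with the error locally uniform,
then $(E_{x/n})^n$ converges locally uniformly to the time $x$ flow of the vector
field $X$. This is the convergence of Euler's method. For a sum, take $E_x$ to be the
product of two flows of time $x$. For a bracket, take the commutator of two flows of
time $\sqrt x$.

The flow of a polynomial $Q(\tau)$ is a shear on $\Sigma_0$. The flow of a polynomial
$Q_1(\tau_1)$ is a shear on $\Sigma_1$ conjugated by $T_\delta$. By subsection
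\ref{ss:shears} both polynomials belong to $\mathfrak g$, and so does
\[
\{Q(\tau),Q_1(\tau_1)\}=Q'(\tau)\,Q_1'(\tau_1)\,J .
\]
Sums of such terms give $J$ times any polynomial in $\tau,\tau_1$. Since $J$ has no
zeros, $\mathfrak g$ contains every holomorphic function on $P$. Approximation by
Hamiltonians that are piecewise constant in time extends this to time dependent
Hamiltonians.

\subsection{Arbitrary symplectic germs}

Let $\Phi$ be a symplectic germ fixing $x_*$. In the canonical coordinates
$\zeta=(\tau,h)-x_*$, the maps $\Phi(\rho\zeta)/\rho$ with $0\le\rho\le1$ join its
linear part to $\Phi$. The linear part can be joined to the identity within
$SL(2,\CC)$.

We get a piecewise smooth path of symplectic maps fixing $x_*$. These maps and their
inverses are defined on a common ball. The velocity field of the path is Hamiltonian
on a small bidisc $P$ about $x_*$, and points close to $x_*$ stay in $P$. By
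subsection \ref{ss:flows}, $\Phi$ is a limit map near $x_*$. Small translations are
Hamiltonian flows as well, so limit maps also take $x_*$ to every nearby point.

Call two points equivalent if a germ of a limit map takes one to the other. A shear
takes any point of $\Sigma_0$ with $\tau$ near $\tau_0$ to a point near $x_*$, so all
such points are equivalent to $x_*$. Since $\tau_0$ is arbitrary and $D$ is connected,
$\Sigma_0$ lies in a single class. The same holds for $\Sigma_1$, and $T_\delta$ links
the two. By subsection \ref{ss:without}, every point of $B_D$ belongs to this class.

Now let $\Phi$ be as in (B). Choose germs of limit maps $\Psi_0,\Psi_1$ that take
$x_*$ to $x_0,x_1$. Then $\Psi_1^{-1}\circ\Phi\circ\Psi_0$ fixes $x_*$ and is a limit
map. Hence so is $\Phi$, and (B) is proved.

\section{Measure of the Set of Meromorphic Solutions}
\label{s:measure}

Let ${\cal M}_t\subset F_t$ be the closed set of initial values outside $B_\CC$. By
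subsection \ref{ss:without}, the corresponding solutions are meromorphic on $\CC$ and
their component $p$ is entire. We show that they are squeezed into a set of small
volume as $s\to\infty$.

We may assume that $c_2=0$ or $\mathrm{Re}(\mu\bar\Omega)\ge0$. Otherwise we apply
\eqref{tilde}, which reverses the sign of $\mu$ and gives $\tilde c_1=c_2\ne0$.

Fix $t_0$. The poles of each solution are discrete. By Fubini's theorem, for almost
every $t$ almost no solution starting in ${\cal M}_{t_0}$ has a pole at $t$. Choose
such times $t_n$ with $|t_n-n\bar\Omega|<1$. The flow preserves volume, so
$\mathrm{vol}\,{\cal M}_{t_0}\le\mathrm{vol}\,{\cal M}_{t_n}$. Moreover
$s(t_n)\to\infty$, while $a_2$ and $a_2'$ stay bounded on the discs $|t-t_n|\le5$. All
discs below are centred at $t_n$, and all estimates are uniform in $n$ and in the
solution.

\subsection{Bounds for $\mathbf{p}$ and for the volume}

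Put $m=p(p+s)$, $A=2a_1-\alpha$ and $b=\alpha p-a_2s$. Eliminating $q$ from
\eqref{ham} gives
\begin{equation}
\begin{split}
mp''&=\Big(p+\frac s2\Big)p'^2+s'pp'+m^2\Big(p+\frac s2-A\Big)\\
&\quad-s'pb-m(a_2s)'-\Big(p+\frac s2\Big)b^2+\alpha mb .
\end{split}
\label{second}
\end{equation}
Hence on our discs
\begin{equation}
m^2\Big(p+\frac s2-A\Big)=O\left((|p|+|p'|+|p''|+|s|)^3\right).
\label{cubic}
\end{equation}

Consider a disc of radius $R\in\{3,5\}$ and a number $\rho\ge2\sup|s|$. Suppose that
$|p+s/2-A|\ge|p|/2$ wherever $|p|\ge\rho$. We claim that
\begin{equation}
p=O(\rho)\quad\text{on the disc of radius } R-1 .
\label{apriori}
\end{equation}
Let $d=R-|t-t_n|$, and consider a point where $d^3|p|$ is maximal. If $|p|\le\rho$
there, the claim follows. If not, note that $|p|$ grows by at most a factor $8$ within
distance $d/2$ of this point. Cauchy's estimates and \eqref{cubic} then give
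$|p|^5=O(|p|^3d^{-6})$ at the point. So the maximum is $O(1)$, and the claim follows
again.

Taking $R=5$ and $\rho=2\sup(|s|+|A|)$, we obtain on the disc of radius $3$
\begin{equation}
p,\ p',\ p''=O\left(|s(t_n)|+|A(t_n)|\right).
\label{first}
\end{equation}

Next we regard $p'$ and $p''$, at fixed $t$, as polynomials in $(q,p)$. By \eqref{ham}
and \eqref{second}, the map $(q,p)\mapsto(p,p'')$ is at most two-to-one off the null
set $(2p+s)m=0$. Its Jacobian is $\pm2m'$, where $m'=(2p+s)p'+s'p$. By \eqref{second},
\[
m'^2=2(2p+s)\,m\,p''+(\text{a function of $p$ and $t$}).
\]
The integral of $1/|\zeta-\zeta_0|$ over a disc of radius $\rho$ is at most $2\pi\rho$.
Integrating first over $p''$, we find for any measurable $E\subset\CC$
\begin{equation}
\mathrm{vol}\{p\in E,\ |p''|\le\rho\}\le\frac{\pi\rho}2
\int_E\frac{\rd^2p}{|p(p+s)(2p+s)|}\,.
\label{vol}
\end{equation}
After passing to a subsequence of the $t_n$, one of the following two cases occurs.

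\subsection{The case of $\mathbf{A=O(s)}$}

By \eqref{first} and \eqref{cubic}, at $t_n$ we have $p''=O(s)$, and $X=p/s$ satisfies
\[
X^2(X+1)^2\left(X+\tfrac12-A/s\right)=O(s^{-2}).
\]
So $X$ lies in a set $E_n$ whose area tends to zero. By \eqref{vol},
\begin{equation}
\mathrm{vol}\,{\cal M}_{t_n}=O\left(\int_{E_n}\frac{\rd^2X}{|X(X+1)(2X+1)|}\right)
\longrightarrow0,
\label{small}
\end{equation}
because the integrand is integrable over $\CC$.

\subsection{The case of $\mathbf{s=o(A)}$}

Now $|A|$ is comparable to $|A(t_n)|$ on our discs. By \eqref{first} and \eqref{cubic},
$(p/A)^4(p/A-1)=o(1)$ on the disc of radius $3$. By continuity, each solution satisfies
either $p/A=1+o(1)$ or $p/A=o(1)$ on that whole disc.

For solutions of the first kind, $p''(t_n)=O(A)$ and $p(t_n)$ lies in a disc of radius
$o(A)$ about $A$. By \eqref{vol} they occupy a volume $o(1)$.

For solutions of the second kind, \eqref{apriori} applies with $R=3$ and
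$\rho=2\sup|s|$. Thus $p,p',p''=O(s)$ at $t_n$, and \eqref{cubic} gives
$X^2(X+1)^2=o(1)$. Their volume tends to zero as in \eqref{small}.

In both cases $\mathrm{vol}\,{\cal M}_{t_0}=0$, and (C) is proved.

\section{Dense Branching and Ergodicity}
\label{s:cons}

Under \eqref{hyp} the main result has the following consequences.
\begin{itemize}
\item \emph{Dense solutions.} Apply (B) to translations. A solution through one point
of $B_D$, continued within $D$, takes at each $t\in D$ a set of values dense in
$B_D\cap F_t$. For $D=\CC$ this set is dense in $\CC^2$ by (C). The solution also has
data dense in $\Sigma_0$, so its logarithmic branch points project to a dense subset
of $D$.

\item \emph{Ergodicity.} A measurable set $E\subset B_D\cap F_t$ that is invariant
under monodromy has zero or full measure in $B_D\cap F_t$. If not, choose density
points $x_0$ of $E$ and $x_1$ of its complement in $B_D\cap F_t$. Approximating the
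translation from $x_0$ to $x_1$, we find monodromy maps that embed any sufficiently
small ball about $x_0$ in the ball of twice the radius about $x_1$. They preserve $E$
and volume, which contradicts the choice of the two points.

\item \emph{First integrals.} By ergodicity and (C), every measurable first integral on
$\CC\times\CC^2$ is constant almost everywhere. By ergodicity and (A), every
meromorphic first integral on $D\times\CC^2$ is constant, however small $D$ is. In
particular, there is no isomonodromic Lax pair, rational in $q$ and $p$, whose
monodromy invariants vary with the solution.
\end{itemize}

\section{Discussion}
\label{s:disc}

The mixed system is a Dirac reduction of the $4$-boson model for all values of its
parameters, but for $r_0r_1\neq0$ it shows only two extreme kinds of behaviour. Either
it is Painlev\'e V, or the closure of its monodromy contains every symplectic germ
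between points of an open set of full measure. The second alternative holds for
arbitrarily small nonzero deformation parameters once $2C+\Omega\ne0$, and it includes
the equation with $A^{(1)}_1$ symmetry singled out in \cite{AGRZ}.

The null set in (C) need not be empty. It contains the rational and Riccati solutions
found in \cite{solutions}, and we have not attempted to list its elements.

The proof of (B) rests on two local facts: the shear \eqref{turn} around one logarithmic
point, and the dependence \eqref{T} on the energy of the distance to the next one. It
would be interesting to know whether similar facts yield dense monodromy for reductions
of the $2m$-boson models with more than one degree of freedom.

\end{document}
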